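\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor*}{Corollary}

\def\E{\mathbf{E}}
\def\R{\mathbf{R}}
\def\Sym{\mathbf{S}}
\def\Var{\mathbf{V}\mathrm{ar}}
\def\Cov{\mathbf{C}\mathrm{ov}}

\begin{document}

\title{A counting proof of the sharp variance inequality for the Ewens measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{{\it AMS subject classification.} Primary 60C05; secondary 05A05.
{\it Key words and phrases}. Random permutation, Ewens measure, linear
statistic, Tur\'an--Kubilius inequality.}

\begin{abstract}
Baron\.{e}nas, Manstavi\v{c}ius and \v{S}apokait\.{e} showed that the best
constant in the Tur\'an--Kubilius inequality for Ewens permutations is
$(\theta+2)/(\theta+1)$. We give a one-page proof, which includes the case of
equality and consists of two counting observations and a comparison of leading
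coefficients. The constant appears as one plus the probability that two given
letters share a cycle.
\end{abstract}

\section{Introduction and results}

This note concerns how much the dependence between the cycle counts of a random
permutation can inflate the variance of their linear combination. For the Ewens
measure, the exact answer was obtained in \cite{BMS} with the help of matrix
exponentials and hypergeometric series. Our aim is to derive it by counting.

Fix $\theta>0$. Write $(\theta)_m=\theta(\theta+1)\cdots(\theta+m-1)$,
$(\theta)_0=1$, and $\Theta(m)=(\theta)_m/m!$. For a permutation $\sigma$ in
the symmetric group $\Sym_m$, let $w(\sigma)$ be the number of its cycles and
$k_j(\sigma)$ the number of those having length $j$. The \textit{Ewens measure}
\cite{Ew} gives $\sigma$ the probability $\theta^{w(\sigma)}/(\theta)_m$. It
does not depend on how the letters are named. The symbols $\E_m$, $\Var_m$ and
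$\Cov_m$ refer to this measure, and $\Sym_0$ consists of the empty permutation.

A vector $\bar a=(a_1,\dots,a_n)\in\R^n$ determines the \textit{linear statistic}
\[
  h=h_{\bar a}=a_1k_1+\cdots+a_nk_n .
\]
It is essential for us that the same formula defines $h$ on every $\Sym_m$ with
$0\le m\le n$. Put
\[
  A_m(\bar a)=\E_m h,\qquad D_n(\bar a)=\Var_n h,\qquad
  B_n(\bar a)=\sum_{j=1}^n\frac{a_j^2}{j}\,\frac{\Theta(n-j)}{\Theta(n)} .
\]
The following is the main theorem of \cite{BMS}, with uniqueness of the
extremal direction made explicit.

\begin{thm}\label{main}
For all $\theta>0$ and $n\ge2$,
\[
  \tau_n(\theta):=\sup_{\bar a\ne\bar 0}\frac{D_n(\bar a)}{\theta B_n(\bar a)}
  =\frac{\theta+2}{\theta+1}.
\]
The maximizers are precisely the non-zero multiples of the vector
\begin{equation}\label{extr}
  a_j=(\theta+2)j^2-(2n+\theta)j,\qquad 1\le j\le n .
\end{equation}
\end{thm}

The problem goes back to the work of Kubilius \cite{Ku} on additive arithmetic
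functions. For permutations, the values $3/2$ at $\theta=1$ and $4/3$ at
$\theta=2$ were first found up to an error $O(1/n)$, by Manstavi\v{c}ius
\cite{M06} and by Manstavi\v{c}ius and \v{Z}ilinskas \cite{MZ}.
Klimavi\v{c}ius and Manstavi\v{c}ius \cite{KM} removed the error for
$\theta=1$. The general proof in \cite{BMS} has two stages. An explicit matrix
is first made triangular by conjugating it with a matrix exponential and
evaluating the resulting double sums by binomial identities. The vector
(\ref{extr}) is then justified through Hahn polynomials, a summation formula
leading to a ${}_4F_3$ series, and the Chu--Vandermonde identity.

Our proof needs none of these tools. We observe that a maximizer satisfies
\[
  (\tau_n(\theta)-1)\,a_j=A_{n-j}(\bar a)-A_n(\bar a),
\]
and that the mean values on the right can be read off without summation when
$a_j=\binom jr$. They involve only the numbers
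\begin{equation}\label{pr}
  p_r=\prod_{t=1}^{r-1}\frac{t}{\theta+t},\qquad
  1=p_1>p_2=\frac1{\theta+1}>p_3>\cdots>0 .
\end{equation}
Here $p_r$ is the probability that $r$ given letters belong to one cycle.

The same two observations diagonalize the variance, and thereby recover
Theorems 2 and 3 of \cite{BMS}. This is not needed for Theorem \ref{main}.
Introduce the scalar product
$\langle\bar a,\bar b\rangle=\sum_{j\le n}a_jb_j\,\E_nk_j$. Let
$\bar e_1,\dots,\bar e_n$ be the orthonormal basis produced by the
Gram--Schmidt process from the vectors
\[
  \bar u_r=\bigg(\binom1r,\dots,\binom nr\bigg),\qquad 1\le r\le n .
\]

\begin{thm}\label{diag}
For every $\bar a\in\R^n$,
\[
  \theta B_n(\bar a)=\sum_{r=1}^n\langle\bar a,\bar e_r\rangle^2,\qquad
  D_n(\bar a)=\sum_{r=1}^n\big(1+(-1)^rp_r\big)\langle\bar a,\bar e_r\rangle^2 .
\]
\end{thm}

\begin{cor*}
Let $n\ge3$ and $B_n^*(\bar a)=\min_{c\in\R}B_n(\bar a-c\bar u_1)$. Then
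\[
  (1-p_3)\,\theta B_n^*(\bar a)\le D_n(\bar a)\le(1+p_2)\,\theta B_n^*(\bar a),
\]
and neither constant can be improved.
\end{cor*}

Optimal two-sided bounds and a decomposition into uncorrelated summands are also
the subject of Manstavi\v{c}ius' paper \cite{M20}. We claim no new statements,
only a simpler derivation. We have not had access to the text of \cite{M20},
and our comparison of proofs is with \cite{BMS}.

The separate ingredients are known. Lemma \ref{cycle} below is a form of
Watterson's moment formulas \cite{Wat}, and Lemma \ref{binom} is a standard
consequence of the Chinese restaurant construction of Dubins and Pitman (see
\cite[Sect.~3.1]{Pit}). Both are proved here. Finding eigenvalues from an
action on polynomials is a classical device. Its closest use is by Ochiai,
Sasada, Shirai and Tsuboi \cite[Sect.~2.1]{OSST} and by Britnell and Wildon
\cite[Prop.~2.3]{BW}. They compose a map that is diagonal on binomial
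coefficients with the reflection $j\mapsto n-j$, in the study of anti-triangular
matrices and random walks. Binomial coefficients are also implicit in
\cite{BMS}, where the matrix exponential is a rescaled Pascal matrix, and
leading coefficients are compared in the last section of that paper. Our
contribution is to express the covariances through the means $A_m$, which lets
this device work directly on permutations.

\section{Proof of Theorem \ref{main}}

We begin by removing one cycle.

\begin{lem}\label{cycle}
For $1\le j\le n$,
\[
  \E_nk_j=\frac\theta j\,\frac{\Theta(n-j)}{\Theta(n)},\qquad
  \Cov_n(k_j,h)=\big(a_j+A_{n-j}(\bar a)-A_n(\bar a)\big)\,\E_nk_j .
\]
\end{lem}

\begin{proof}
Fix a cycle $\kappa$ of length $j$. The permutations having $\kappa$ as a cycle
are the products $\kappa\rho$, where $\rho$ permutes the other $n-j$ letters.
We have $w(\kappa\rho)=1+w(\rho)$ and $h(\kappa\rho)=a_j+h(\rho)$. Hence
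$\kappa$ occurs with probability $\theta(\theta)_{n-j}/(\theta)_n$. Given that
it occurs, $\rho$ has the Ewens distribution, so $h$ has conditional mean
$a_j+A_{n-j}(\bar a)$. Summing over the $n!/(j\,(n-j)!)$ choices of $\kappa$,
we get the value of $\E_nk_j$ and the equality
$\E_n(k_jh)=(a_j+A_{n-j}(\bar a))\,\E_nk_j$. Now subtract
$A_n(\bar a)\,\E_nk_j$.
\end{proof}

Next, we count subsets of cycles.

\begin{lem}\label{binom}
If $1\le r\le n$ and $a_j=\binom jr$ for all $j$, then
$A_m(\bar a)=p_r\binom mr$ for $0\le m\le n$.
\end{lem}

\begin{proof}
Here $h$ is the number of $r$-element sets contained in a single cycle. By
symmetry, it is enough to show that, for $m\ge r$, the letters $1,\dots,r$
share a cycle with probability $p_r$.

Build the permutation in independent steps $t=0,\dots,m-1$. The letter $t+1$
opens a new cycle with probability $\theta/(\theta+t)$, or is inserted just
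after any specified earlier letter with probability $1/(\theta+t)$. Each
$\sigma$ arises in exactly one way, with probability
$\theta^{w(\sigma)}/(\theta)_m$. Cycles never merge or split, so $1,\dots,r$
share a cycle if and only if none of $2,\dots,r$ opens a new one. This has
probability $p_r$.
\end{proof}

\textit{Proof of Theorem} \ref{main}. By Lemma \ref{cycle}, the form
$\theta B_n(\bar a)=\sum_ja_j^2\,\E_nk_j$ is positive definite. By homogeneity
and compactness, the supremum $\tau=\tau_n(\theta)$ is attained at some
$\bar a\ne\bar0$. The non-negative form $\tau\theta B_n-D_n$ vanishes at
$\bar a$, and hence so do its partial derivatives:
$\Cov_n(k_j,h)=\tau a_j\,\E_nk_j$. By Lemma \ref{cycle} again, with
$\lambda=\tau-1$,
\begin{equation}\label{key}
  \lambda a_j=A_{n-j}(\bar a)-A_n(\bar a),\qquad 1\le j\le n .
\end{equation}

The matrix $\big(\binom js\big)_{1\le j,s\le n}$ is triangular with unit
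diagonal, so we may write $a_j=\sum_{s=1}^rc_s\binom js$ with $1\le r\le n$ and
$c_r\ne0$. By Lemma \ref{binom} and linearity, (\ref{key}) says that
\[
  \lambda\sum_{s=1}^rc_s\binom xs
  =\sum_{s=1}^rc_sp_s\bigg(\binom{n-x}s-\binom ns\bigg)
\]
for $x=1,\dots,n$. This is also true for $x=0$. Both sides are polynomials of
degree at most $n$, so they are identical. The coefficients of $x^r$ give
\begin{equation}\label{lam}
  \lambda=(-1)^rp_r .
\end{equation}
In view of (\ref{pr}), it follows that $\tau\le1+p_2=(\theta+2)/(\theta+1)$.

Conversely, take the vector (\ref{extr}), that is,
$a_j=(\theta+2)j(j-1)-2(n-1)j$. It is non-zero, since $a_1=-2(n-1)$. Lemma
\ref{binom} with $r=1,2$ yields
$A_m(\bar a)=\frac{\theta+2}{\theta+1}\,m(m-1)-2(n-1)m$, whence
\[
  A_{n-j}(\bar a)-A_n(\bar a)
  =\frac{\theta+2}{\theta+1}\big(j(j-1)-2(n-1)j\big)+2(n-1)j
  =\frac{a_j}{\theta+1}.
\]
Thus $\Cov_n(k_j,h)=(1+p_2)a_j\,\E_nk_j$. Multiplying by $a_j$ and summing over
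$j$, we obtain $D_n(\bar a)=(1+p_2)\theta B_n(\bar a)$.

Finally, every maximizer solves the linear system (\ref{key}) with
$\lambda=p_2$, and by (\ref{lam}) each non-zero solution of that system has
$r=2$. Subtracting a suitable multiple of (\ref{extr}) from a maximizer leaves a
solution with $c_2=0$, which must therefore be zero. \qed

\section{Proof of Theorem \ref{diag}}

The first formula is Parseval's identity, because
$\theta B_n(\bar a)=\langle\bar a,\bar a\rangle$. For the second, define a
linear map $T$ on $\R^n$ by $(T\bar a)_j=A_{n-j}(\bar a)-A_n(\bar a)$. Lemma
\ref{cycle} gives
\begin{equation}\label{cov}
  \Cov_n(h_{\bar a},h_{\bar b})=\langle\bar a+T\bar a,\bar b\rangle,
\end{equation}
so $T$ is self-adjoint.

Let $V_r$ be the span of $\bar u_1,\dots,\bar u_r$, with $V_0=\{\bar0\}$. It
consists of the values at $1,\dots,n$ of the polynomials of degree at most $r$
that vanish at $0$. By Lemma \ref{binom},
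$(T\bar u_r)_j=p_r\big(\binom{n-j}r-\binom nr\big)$, and so
$T\bar u_r-(-1)^rp_r\bar u_r\in V_{r-1}$. Consequently, $T$ preserves each
$V_r$, and
\[
  T\bar e_r-(-1)^rp_r\bar e_r\in V_{r-1}.
\]
This vector is also orthogonal to $V_{r-1}$, since $\bar e_r$ is and
$\langle T\bar e_r,\bar b\rangle=\langle\bar e_r,T\bar b\rangle=0$ for
$\bar b\in V_{r-1}$. Hence $T\bar e_r=(-1)^rp_r\bar e_r$, and (\ref{cov})
completes the proof. \qed

\medskip
\textit{Proof of the Corollary}. As $\bar e_1$ is proportional to $\bar u_1$, we
have $\theta B_n^*(\bar a)=\sum_{r\ge2}\langle\bar a,\bar e_r\rangle^2$. In the
formula for $D_n(\bar a)$, the coefficient with $r=1$ vanishes and all the
others lie in $[1-p_3,1+p_2]$. The two bounds are attained at $\bar e_3$ and
$\bar e_2$, respectively. \qed

\medskip
{\bf Remark.} In the coordinates $x_j=a_j(\E_nk_j)^{1/2}$, the matrix of $T$ is
$\theta M_n$, where $M_n$ is the matrix studied in \cite{BMS}. Its spectrum,
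found there, is thus $(-1)^rp_r/\theta=(-1)^r(r-1)!/(\theta)_r$,
$1\le r\le n$. The functions $j\mapsto e_{rj}/j$ are polynomials of degree
$r-1$, orthogonal with the weight $j\,\Theta(n-j)$. Up to constant factors, they
are therefore the Hahn polynomials of \cite[Theorem 3]{BMS}.

\medskip
{\bf Concluding remark.} For uniform permutations, $\theta=1$, the inequality
can even be written as a sum of squares. Put $b_j=a_j/j$. Lemma \ref{cycle}
gives $B_n(\bar a)=\sum_jjb_j^2$ and
$D_n(\bar a)=B_n(\bar a)-\sum_{i+j>n}b_ib_j$, where all indices lie in
$\{1,\dots,n\}$. A pair $(i,j)$ extends to a triple with $i+j+l=2n+1$ exactly
when $i+j>n$, and a given $i$ begins $i$ such triples. Expanding the square, we
find
\[
  \frac32B_n(\bar a)-D_n(\bar a)=\frac16\sum_{i+j+l=2n+1}(b_i+b_j+b_l)^2 .
\]
The right-hand side vanishes for $b_j=3j-2n-1$, in agreement with (\ref{extr}).

\end{document}
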